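# Feynman Rules in the Two-Higgs Doublet Model Effective Field Theory to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract:** We extend the Feynman rules of the general two-Higgs doublet model effective field theory from mass dimension six to all orders in $1/\Lambda$. Eight operator classes determine every two- and three-point vertex. We construct an explicit non-redundant basis for each class at every dimension and count its elements in closed form. For one generation there are 190, 885, 2538 and 5537 operators at dimensions 6, 8, 10 and 12. We obtain the exact tree-level spectrum, including $CP$ violation, and all vertices of these classes in $R_\xi$ gauges. We also treat the four types of models and the $CP$-conserving and alignment limits. A sum rule between charged and neutral Higgs couplings holds through dimension eight and is violated at dimension ten.

## 1 Introduction

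If a second Higgs doublet is light and further new physics appears at a much higher scale $\Lambda$, the appropriate description is the two-Higgs doublet model effective field theory (2HDM EFT). Its dimension-six operators were studied in Refs. [1–3] and brought to a complete independent set in Ref. [4]. Dermisek and Hermanek then derived the spectrum and Feynman rules to order $1/\Lambda^2$ [5]. Several couplings vanish at that order, and squared dimension-six amplitudes are of the same order as dimension-eight interference. Higher orders are therefore needed.

Beyond dimension six, the scalar potential has been studied in Ref. [6], and general algorithms count or construct operators one dimension at a time [7, 8]. For a single doublet much more is known. In the geometric standard model effective field theory (geoSMEFT) of Helset, Martin and Trott [9], a few functions of the Higgs field give all two- and three-point vertices to all orders. Sterile neutrinos were added in Ref. [10], and a recent dimension-eight implementation is Ref. [11]. Misiak et al. constructed $R_\xi$ gauges for a generic effective theory [12]. We use the organization of Ref. [9] and the gauge fixing of Ref. [12]. Expressing the spectrum through Higgs bilinears is familiar from the renormalizable model [13].

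To our knowledge, no corresponding all-orders basis has been given for two doublets. With one doublet, the number of operators in each relevant class becomes constant at large dimension. With two it grows cubically, and multiplying a list of structures by arbitrary functions of the bilinears overcounts. Both algebraic identities and field redefinitions relate such terms at every order.

In this paper we solve these relations explicitly and derive the resulting Feynman rules. The derivative-free part uses classical invariant theory [14]; see Refs. [15, 16] for modules of covariants and their bases in general. The new results are the all-orders 2HDM basis, including the derivative classes, its counting, the exact spectrum and couplings, and the sum rule.

Sec. 2 gives the Lagrangian and the basis, and Sec. 3 the mass eigenstates. Sec. 4 contains the Feynman rules, their limits, and a comparison with Ref. [5]. We summarize in Sec. 5. Appendices A and B prove the statements of Sec. 2.

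## 2 Conventions and Operator Basis for the 2HDM EFT

We use the fields, hypercharges and covariant derivative of Ref. [5], with $v\simeq174$ GeV. A constant linear transformation removes the mixed kinetic term $\eta$. The Lagrangian is a formal series in $1/\Lambda$, with operators of dimension at most $4+k$ at order $\Lambda^{-k}$.

### 2.1 The Lagrangian

Let $\phi^I$ be the eight real scalars, $\mathcal A^A_\mu$ the gauge fields, and $\psi$ the column of all left-handed Weyl fermions. Gauge couplings are absorbed in the generators:

$$
D_\mu\phi=\partial_\mu\phi+\mathcal A^A_\mu T_A\phi,\qquad D_\mu\psi=\partial_\mu\psi+\mathcal A_\mu^A\Theta_A\psi,\qquad [T_B,T_C]=f^A{}_{BC}T_A .
$$

We write $\tilde F_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}F^{\rho\sigma}$ and $F_{L,R}=(F\mp i\tilde F)/2$.

Call a factor in an operator *active* unless it is an undifferentiated scalar. Active factors vanish in the vacuum, so an operator with $r$ of them contributes only to vertices with at least $r$ legs.

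**Result 1.** Up to total derivatives, a perturbative field redefinition brings the Lagrangian to the form $\mathcal L_3+\mathcal L_{\ge4}$. Every term of $\mathcal L_{\geq4}$ has at least four active factors, and

$$
\begin{aligned}
\mathcal L_3={}&\tfrac12h_{IJ}D_\mu\phi^ID^\mu\phi^J-V-\tfrac14F^{A\mu\nu}(\kappa_{AB}F^B+\tilde\kappa_{AB}\tilde F^B)_{\mu\nu}\\
&+\tfrac12(\zeta_{AIJ}F^A+\tilde\zeta_{AIJ}\tilde F^A)^{\mu\nu}D_\mu\phi^ID_\nu\phi^J+\tfrac16\,{\rm tr}\big[(w_{ABC}F^A+\tilde w_{ABC}\tilde F^A)F^BF^C\big]\\
&+i\psi^\dagger\bar\sigma^\mu D_\mu\psi+\psi^\dagger\bar\sigma^\mu L_I\psi\,D_\mu\phi^I-\tfrac12\big(\psi M\psi-\psi\sigma^{\mu\nu}\Sigma_A\psi\,F^A_{\mu\nu}+h.c.\big).
\end{aligned}\tag{2.1}
$$

The trace is over Lorentz indices. The form factors $h,V,\kappa,\zeta,w,L,M,\Sigma$ and their tilded partners are gauge-covariant functions of $\phi$.

These are the structures found for one doublet in Ref. [9]. Appendix A gives a proof that includes $CP$ and lepton-number violation. It remains to determine the form factors without redundancy.

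### 2.2 A Basis at Every Dimension

Define

$$
K_{ab}=\Phi_a^\dagger\Phi_b,\qquad J_{ab\,\mu}=i\big(\Phi_a^\dagger D_\mu\Phi_b-(D_\mu\Phi_a)^\dagger\Phi_b\big),\qquad \Delta=\Phi_1^T\epsilon\,\Phi_2 .
$$

We also use the real components

$$
(K_1,K_2,K_3,K_4)=(K_{11},\,2{\rm Re}K_{12},\,2{\rm Im}K_{12},\,K_{22}),
$$

and likewise $J_\alpha$. The four doublets $(\Phi_1,\Phi_2,\tilde\Phi_1,\tilde\Phi_2)$, with $\tilde\Phi=\epsilon\Phi^*$, are denoted by $\chi_1,\dots,\chi_4$.

The first identity with no one-doublet analogue is

$$
K_{22}\,\Phi_1^\dagger\tau^a\Phi_1+K_{11}\,\Phi_2^\dagger\tau^a\Phi_2-K_{12}\,\Phi_2^\dagger\tau^a\Phi_1-K_{21}\,\Phi_1^\dagger\tau^a\Phi_2=0 .\tag{2.2}
$$

It relates operators starting at dimension eight.

A polynomial multiplet of isospin $j$ and hypercharge $Y$ is fixed by its $T^3=j$ component. Put $x_a=\Phi_a^+$ and $y_a=\Phi_a^{0*}$, and let $x^m$ stand for any monomial of degree $m$ in $x_1,x_2$. Let $\mathcal B(j,Y)$ consist of the multiplets whose top component is a monomial in the $K_{ab}$ times

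$$
\begin{cases}
x^{j+Y}y^{j-Y},&|Y|\le j,\\
\Delta^{Y-j}x^{2j},&Y>j,\\
(\Delta^*)^{-Y-j}y^{2j},&Y<-j,
\end{cases}
\qquad\text{omitting all multiples of }x_1y_1K_{22}.\tag{2.3}
$$

The full multiplet is the symmetrized product of the corresponding doublets.

For the derivative classes, let $d_r$ replace one $\chi_r$ by $D\chi_r$, summed over all occurrences, and let $e_r=\chi_r^T\epsilon D\chi_r$. Two Lorentz indices produced in this way are antisymmetrized.

**Result 2.** Decompose each product of fermions and field strengths in Eq. (2.1) into electroweak multiplets, and let $(j,Y)$ be the representation needed to form a singlet. At every dimension above four, the following operators form a basis modulo integration by parts and equations of motion.

**(a) Classes without derivatives** ($V,\kappa,w,M,\Sigma$). Contract with $u\in\mathcal B(j,Y)$.

**(b) Fermion currents and $X\phi^nD^2$.** Contract, respectively, with

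$$
\begin{aligned}
L:&\quad d_ru,\qquad u\,e_r,\\
\zeta:&\quad d_rd_su\ \ (r<s),\qquad d_s(u\,e_r),\qquad u\,e_re_s\ \ (r<s).
\end{aligned}\tag{2.4}
$$

Here $u$ runs over the basis (2.3) with isospin $j$ and the hypercharge that makes the total equal to $Y$. The label of each $d$ runs over the doublets present in $u$, or in $ue_r$, *except the lowest-numbered one*.

**(c) Two-derivative scalar operators.** Take

$$
\tfrac12h_{IJ}D\phi^I\!\cdot\! D\phi^J=\sum_a|D\Phi_a|^2+C_K^{\alpha\beta}\,\partial K_\alpha\!\cdot\!\partial K_\beta+C_M^{\alpha\beta}\,\partial K_\alpha\!\cdot\! J_\beta+C_J^{\alpha\beta}\,J_\alpha\!\cdot\! J_\beta .\tag{2.5}
$$

The coefficients are real functions of $K$, with $C_K$ and $C_J$ symmetric. They are subject to two restrictions:

- Every monomial in $C_M^{\alpha\beta}$ contains some $K_\gamma$ with $\gamma<\alpha$.
- $C_J^{11}$, $C_J^{12}$, $C_J^{13}$ and $C_J^{22}+C_J^{33}$ do not depend on $K_4$.

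Operators with field strengths are written with $F_L$ and complex coefficients, plus the Hermitian conjugate. For neutral currents it is convenient to keep all the $d_ru$ and require their coefficients to sum to zero for each $u$. This choice is equivalent to Eq. (2.4) and is invariant under conjugation.

Part (a) also applies to $\psi^4\phi^n$. Thus every class present at dimension six is extended to all orders.

| Class | $(j,Y)$ needed | $n(z)$ | $d=6$ | 8 | 10 | 12 |
|---|---|---|---|---|---|---|
| $\phi^n$ | $(0,0)$ | $1$ | 20 | 35 | 56 | 84 |
| $\phi^nD^2$ | Eq. (2.5) | $-4z^2+36z^3-4z^4$ | 20 | 100 | 264 | 540 |
| $X^2\phi^n$ | $3(0,0),(1,0),(2,0)$ | $2z^2(3+4z+8z^2-4z^3)$ | 32 | 108 | 256 | 498 |
| $X^3\phi^n$ | $2(0,0),(1,0)$ | $2z^3(2+4z-z^2)$ | 4 | 24 | 70 | 152 |
| $X\phi^nD^2$ | $(0,0),(1,0)$ | $2z^2(1-4z+61z^2+48z^3-22z^4)$ | 0 | 110 | 544 | 1470 |
| $\psi^2\phi^n$ | $3(\frac12,\pm\frac12)$ | $12z^2$ | 48 | 120 | 240 | 420 |
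| $\psi^2X\phi^n$ | $8(\frac12,\pm\frac12),3(\frac32,\pm\frac12)$ | $2z^3(16+18z-6z^2)$ | 32 | 164 | 452 | 952 |
| $\psi^2\phi^nD$ | $5(0,0),2(1,0),(0,1)$ | $z^2(-5+54z+58z^2-16z^3)$ | 34 | 224 | 656 | 1421 |
| Total | | | 190 | 885 | 2538 | 5537 |

**Table 1.** Numbers of real, lepton-number-conserving Wilson coefficients for one generation. For $d\ge6$, each entry is the coefficient of $z^{d/2}$ in $n(z)/(1-z)^4$. For $n_f$ generations, the last three classes are multiplied by $n_f^2$.

There are two independent checks. The dimension-six column, with 38 four-fermion operators added, gives the 228 operators of Refs. [3, 4]. Keeping only basis elements built from $\Phi_1$ and $\tilde\Phi_1$ reproduces Table 1 of Ref. [9]. For example, it gives 0, 3, 4, 4 complex $X\phi^nD^2$ coefficients at $d=6,8,10,12$.

## 3 Canonical Fields and Mass Eigenstates to All Orders

We assume that the full potential has a neutral minimum,

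$$
\langle\Phi_1^0\rangle=vc_\beta,\qquad\langle\Phi_2^0\rangle=vs_\beta e^{i\delta},
$$

at which the kinetic matrices are positive. No expansion in $v/\Lambda$ is made below.

### 3.1 Scalar Sector

Pass to the Higgs basis,

$$
H_1=c_\beta\Phi_1+s_\beta e^{-i\delta}\Phi_2=\begin{pmatrix}G^+\\ v+\frac{s_1+iG}{\sqrt2}\end{pmatrix},\qquad
H_2=-s_\beta\Phi_1+c_\beta e^{-i\delta}\Phi_2=\begin{pmatrix}H^+\\ \frac{s_2+is_3}{\sqrt2}\end{pmatrix}.
$$

The $K_\alpha$ and $J_\alpha$ transform linearly, so Eq. (2.5) keeps its form. From now on they refer to $H_{1,2}$. We will not use the two restrictions on $C_M$ and $C_J$.

With $\mathcal Z=gW^3-g'B$, the terms linear in the fields are

$$
\delta K_\alpha=\sqrt2\,v\,s_\alpha\quad(\alpha\le3),\qquad (J_1,J_2,J_3)=\sqrt2\,v\Big(-\partial G+\frac{v\mathcal Z}{\sqrt2},\,-\partial s_3,\,\partial s_2\Big).\tag{3.1}
$$

Both $K_4$ and $J_4$ start at second order.

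No charged field appears in Eq. (3.1), so $G^\pm$ and $H^\pm$ are already canonical. Let $V_\alpha$ and $V_{\alpha\beta}$ be the derivatives of $V$ with respect to $K$ in the vacuum. Stationarity requires $V_1=V_2=V_3=0$. Since $K_4=H^+H^-+(s_2^2+s_3^2)/2$, the charged mass and the neutral mass matrix are

$$
m_{H^\pm}^2=V_4,\qquad \mathcal M_{\alpha\beta}=2v^2V_{\alpha\beta}+V_4\,{\rm diag}(0,1,1)_{\alpha\beta},\qquad\alpha,\beta\le3 .\tag{3.2}
$$

Inserting Eq. (3.1) into Eq. (2.5) gives the kinetic matrix of $(s_1,s_2,s_3,G)$:

$$
h=1+4v^2(P^TC_KP+Q^TC_JQ)+2v^2(P^TC_MQ+Q^TC_M^TP).\tag{3.3}
$$

Here the $C$'s are the upper $3\times3$ blocks evaluated in the vacuum, and

$$
P=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&1&0\end{pmatrix},\qquad Q=\begin{pmatrix}0&0&0&-1\\0&0&-1&0\\0&1&0&0\end{pmatrix}.
$$

Completing the square in $G$ identifies the canonical Goldstone boson and the kinetic matrix of the physical fields:

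$$
G^0=\sqrt{h_{GG}}\Big(G+\frac{h_{G\alpha}s_\alpha}{h_{GG}}\Big),\qquad \hat h_{\alpha\beta}=h_{\alpha\beta}-\frac{h_{\alpha G}h_{G\beta}}{h_{GG}} .\tag{3.4}
$$

The squared neutral masses are the eigenvalues of $N=\hat h^{-1}\mathcal M$. The trigonometric solution of the cubic gives them in increasing order:

$$
m_k^2=\bar m^2+2\rho\cos\frac{\theta+2\pi k}{3},\qquad k=1,2,3,\tag{3.5}
$$

$$
\bar m^2=\tfrac13{\rm tr}N,\qquad\rho^2=\tfrac16{\rm tr}(N-\bar m^2)^2,\qquad\theta=\arccos\frac{\det(N-\bar m^2)}{2\rho^3}.
$$

Write $s_\alpha=R_{\alpha k}S_k$, where the $S_k$ are the mass eigenstates and $R^T\hat hR=1$. For distinct masses, the spectral projectors of $N$ fix each column of $R$ up to a sign:

$$
R_{\alpha k}R_{\beta k}=\Big[\prod_{l\ne k}\frac{N-m_l^2}{m_k^2-m_l^2}\;\hat h^{-1}\Big]_{\alpha\beta}\qquad(\text{no sum on }k).\tag{3.6}
$$

For degenerate masses, any $\hat h$-orthonormal eigenbasis may be used.

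### 3.2 Gauge Sector

In the vacuum, $\kappa_{AB}$ consists of a gluon entry $\kappa_G$, a $W^\pm$ entry $\kappa_+$, and a $2\times2$ block $\kappa_0$ for $(W^3,B)$. The first two are removed by rescaling the fields.

Put $n=(g,-g')^T$ and $m=(1/g,1/g')^T$, so that $m^Tn=0$. The canonical neutral fields are given by

$$
\begin{pmatrix}W^3\\B\end{pmatrix}=e\,m\,A+\frac{\kappa_0^{-1}n}{g_Z}Z,\qquad \frac1{e^2}=m^T\kappa_0m,\qquad g_Z^2=n^T\kappa_0^{-1}n .\tag{3.7}
$$

Then $\mathcal Z=g_ZZ$. Eq. (3.3) gives $h_{GG}=1+4v^2C_J^{11}$, and hence

$$
m_W^2=\frac{g^2v^2}{2\kappa_+},\qquad m_Z^2=\frac{g_Z^2v^2}{2}\big(1+4v^2C_J^{11}\big).\tag{3.8}
$$

The neutral part of the covariant derivative is $ieQA+ig_Z(T^3-s_Z^2Q)Z$, where $Q$ is the electric charge and $s_Z^2=-g'(\kappa_0^{-1}n)_B/g_Z^2$.

Now express all indices in the real, canonical mass basis, using the constant transformations above. Let $\pi^I$ be the scalar fluctuations and $\tau_A=T_A\langle\phi\rangle$, so that $\tau_A\cdot\tau_B=m_A^2\delta_{AB}$. In this basis $T_A$ need not be antisymmetric, nor $f^A{}_{BC}$ totally antisymmetric.

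Following Ref. [12], we add

$$
\mathcal L_{\rm gf}=-\frac1{2\xi}\big(\partial\cdot\mathcal A^A-\xi\,\tau_A\cdot\pi\big)^2,
$$

$$
\mathcal L_{\rm gh}=\partial^\mu\bar c_A\big(\partial_\mu c^A+f^A{}_{BC}\mathcal A^B_\mu c^C\big)-\xi\,\bar c_A\,\tau_A\cdot(\tau_B+T_B\pi)c^B .\tag{3.9}
$$

The first term cancels the mixing $\tau_A\cdot\partial^\mu\pi\,\mathcal A^A_\mu$. The second is its Faddeev–Popov term. All propagators take the usual $R_\xi$ form, with squared Goldstone and ghost masses $\xi m_A^2$.

### 3.3 Fermion Sector

The fermion kinetic terms in Eq. (2.1) are canonical, because the current term has three active factors. The exact tree-level mass matrix is $M(\langle\phi\rangle)$. Its Dirac blocks are diagonalized by bi-unitary transformations and its Majorana block by a Takagi transformation. The same rotations are applied to $\Theta_A$, $L_I$, $M$ and $\Sigma_A$, which produces the CKM and PMNS matrices.

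## 4 Main Results, Types and Limits

### 4.1 Feynman Rules

All momenta are incoming. A vector leg $r$ has polarization $\varepsilon_r$ and field strength $F_r^{\mu\nu}=-i(p_r^\mu\varepsilon_r^\nu-p_r^\nu\varepsilon_r^\mu)$. Form factors are evaluated in the vacuum, and commas denote derivatives with respect to $\pi$.

A vertex of $\mathcal L_3$ with any number of legs is $i$ times the sum over all assignments of its legs to the factors in Eq. (2.1). The bosonic factors are replaced as follows:

- $D^\mu\phi^I$ gives $-ip^\mu\delta^I_J$ for a scalar $J$, $\tau_A^I\varepsilon^\mu$ for a vector $A$, and $(T_A)^I{}_J\varepsilon^\mu$ for the pair.
- $F^{A\mu\nu}$ gives $\delta^A_BF_r^{\mu\nu}$ for one vector $B$, and $f^A{}_{BC}(\varepsilon_r^\mu\varepsilon_s^\nu-\varepsilon_r^\nu\varepsilon_s^\mu)$ for two vectors $B,C$.
- A form factor that receives scalar legs $I_1,\dots,I_l$ gives its derivative with respect to those fields.

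This is the Taylor expansion of Eq. (2.1). By Result 1, it gives the *complete* three-point vertices of the theory. To list them, define

$$
\begin{aligned}
X_{AIJ}&=(T_A)_{IJ}+h_{IK,J}\tau_A^K,\\
\mu_{ABI}&=h_{JK,I}\tau_A^J\tau_B^K+\tau_A^J(T_B)_{JI}+\tau_B^J(T_A)_{JI},\\
\Gamma_{ABC}&=\zeta_{AIJ}\tau_B^I\tau_C^J-f^A{}_{BC},\\
\tilde\Gamma_{ABC}&=\tilde\zeta_{AIJ}\tau_B^I\tau_C^J-\tilde\kappa_{AD}f^D{}_{BC}.
\end{aligned}
$$

With legs numbered from left to right, the bosonic vertices are

$$
\pi^I\pi^J\pi^K:\quad-i\big[V_{,IJK}+h_{IJ,K}\,p_1\!\cdot\! p_2+h_{JK,I}\,p_2\!\cdot\! p_3+h_{KI,J}\,p_3\!\cdot\! p_1\big],\tag{4.1}
$$

$$
\pi^I\pi^J\mathcal A^A:\quad(X_{AIJ}\,p_1+X_{AJI}\,p_2)\cdot\varepsilon_3-i\zeta_{AIJ}F_3^{\mu\nu}p_{1\mu}p_{2\nu},\tag{4.2}
$$

$$
\begin{aligned}
\pi^I\mathcal A^A\mathcal A^B:\quad& i\mu_{ABI}\,\varepsilon_2\!\cdot\!\varepsilon_3-\tfrac i2F_2^{\mu\nu}(\kappa_{AB,I}F_3+\tilde\kappa_{AB,I}\tilde F_3)_{\mu\nu}\\
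&+p_{1\mu}\big[(\zeta_{AIJ}F_2+\tilde\zeta_{AIJ}\tilde F_2)^{\mu\nu}\tau_B^J\varepsilon_{3\nu}+(A,2\leftrightarrow B,3)\big],
\end{aligned}\tag{4.3}
$$

$$
\begin{aligned}
\mathcal A^A\mathcal A^B\mathcal A^C:\quad& i\sum_{\rm cyclic}(\Gamma_{ABC}F_1+\tilde\Gamma_{ABC}\tilde F_1)^{\mu\nu}\varepsilon_{2\mu}\varepsilon_{3\nu}\\
&+i\,{\rm tr}\big[(w_{ABC}F_1+\tilde w_{ABC}\tilde F_1)F_2F_3\big].
\end{aligned}\tag{4.4}
$$

The $\tilde\zeta$ term drops out of Eq. (4.2) by momentum conservation.

The fermion and ghost vertices are

$$
\begin{aligned}
\psi^\dagger\psi\mathcal A^A&:\ i\bar\sigma\!\cdot\!\varepsilon_3\,(i\Theta_A+L_I\tau_A^I),&\qquad\psi^\dagger\psi\pi^I&:\ \bar\sigma\!\cdot\! p_3\,L_I,\\
\psi\psi\mathcal A^A&:\ i\sigma^{\mu\nu}\Sigma_AF_{3\mu\nu},&\psi\psi\pi^I&:\ -iM_{,I},\\
\bar c_A\mathcal A^Bc^C&:\ f^A{}_{BC}\,p_1\!\cdot\!\varepsilon_2,&\bar c_A\pi^Jc^B&:\ -i\xi\,\tau_A^I(T_B)_{IJ},
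\end{aligned}\tag{4.5}
$$

together with the conjugates of the $\psi\psi$ vertices.

As an application, we evaluate the term $i\mu_{ABI}$ of Eq. (4.3) for physical scalars. On neutral fields, Eq. (2.5) contains

$$
\tfrac12g^2(K_1+K_4)W^+W^-+\big[\tfrac14(K_1+K_4)+C_J^{\alpha\beta}K_\alpha K_\beta\big]\mathcal Z^2 .
$$

In addition, $J_2$ and $J_3$ contain $-\sqrt2gvW^-H^+$ and $i\sqrt2gvW^-H^+$, respectively, plus conjugates. After canonical normalization, the coefficients of $\varepsilon_2\cdot\varepsilon_3$ from this term are

$$
\begin{aligned}
S_kW^+W^-&:\quad i\sqrt2\,\frac{m_W^2}{v}R_{1k},\\
S_kZZ&:\quad i\sqrt2\,vg_Z^2\sum_{\alpha=1}^3R_{\alpha k}\Big(\tfrac12\delta_{\alpha1}+4v^2C_J^{1\alpha}+2v^4\frac{\partial C_J^{11}}{\partial K_\alpha}\Big),\\
H^+W^-Z&:\quad-2\sqrt2\,i\,\frac{g\,g_Zv^3}{\sqrt{\kappa_+}}\big(C_J^{12}-iC_J^{13}\big).
\end{aligned}\tag{4.6}
$$

These expressions are exact in $v/\Lambda$.

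### 4.2 Types, $CP$ Conservation and Alignment

**Types.** Every basis element in Result 2 is even or odd under $\Phi_1\to-\Phi_1$. The type-I, -II, -X and -Y theories are obtained at every dimension by keeping the elements whose parity matches that of their fermion bilinear. A soft $m_{12}^2$ is treated as an odd spurion.

At dimension six, the even bosonic operators and even neutral currents number $10+12+16+4+14=56$. Adding the 20 four-fermion current–current operators gives the 76 operators common to all types quoted in Ref. [5].

**$CP$ conservation.** Under $CP$ in a real basis, $K_3$ and $J_{1,2,4}$ change sign. If the scalar sector and the vacuum are invariant, then $s_3$ and $G$ separate from $s_1$ and $s_2$. The pseudoscalar has squared mass $\mathcal M_{33}/\hat h_{33}$, and the remaining eigenvalue problem is $2\times2$.

**Alignment.** The non-derivative $WW$ couplings in Eq. (4.6) are proportional to $R_{1k}$, and

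$$
\sum_kR_{1k}^2=(\hat h^{-1})_{11}.
$$

Since $NR=R\,{\rm diag}(m_k^2)$, for distinct masses only one of the $R_{1k}$ is nonzero if and only if

$$
(\hat h^{-1}\mathcal M)_{12}=(\hat h^{-1}\mathcal M)_{13}=0 .\tag{4.7}
$$

This defines alignment at all orders. The other two scalars can still couple to $ZZ$ through $C_J$, and to field strengths.

### 4.3 Resummation into Dimension Ten and a Sum Rule

**Result 3.** For any $\mathcal L_3$ and any vacuum as in Sec. 3, there is a Lagrangian with operators of dimension at most ten that has exactly the same two- and three-point Feynman rules. At first order in the Wilson coefficients, ten cannot be lowered, even if only on-shell couplings are compared.

*Sufficiency.* Consider a term with $r$ active factors, whose product is decomposed into multiplets $(j,Y)$. By Eq. (2.3), its form factor is a sum of functions of $K$ multiplying structures with $2\max(j,|Y|)$ Higgs fields.

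Replace each function by its Taylor polynomial of degree $3-r$ about the vacuum. This changes only vertices with four or more legs. The resulting operators have dimension at most

$$
(\text{dimension of the active factors})+2\max(j,|Y|)+2(3-r).
$$

This is at most 6 for $V$, 8 for $h$ and $w$, 9 for $M$, $L$ and $\Sigma$, and 10 for $\kappa$ and $\zeta$.

*Necessity.* On shell, a scalar–vector–vector amplitude decomposes uniquely into $\varepsilon_2\cdot\varepsilon_3$, $F_{2L}\cdot F_{3L}$ and $F_{2R}\cdot F_{3R}$. The first structure is absent if one vector is a photon. Integrating the $\zeta$ term by parts gives the self-dual coupling $\mathcal Y_{IAB}\,\pi^IF_L^A\cdot F_L^B$, with

$$
\mathcal Y_{IAB}=-\tfrac14(\kappa+i\tilde\kappa)_{AB,I}-\tfrac14\big[(\zeta+i\tilde\zeta)_{AIJ}\tau_B^J+(A\leftrightarrow B)\big].\tag{4.8}
$$

Work to first order in the Wilson coefficients. Express the $Z$ and photon field strengths through those of $W^3$ and $B$, and put $\varphi=(s_2+is_3)/\sqrt2$. Define three of the on-shell couplings by

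$$
\varphi\,\big(y_{33}\,W_L^3\!\cdot\! W_L^3+2y_{+-}\,W_L^+\!\cdot\! W_L^-\big)+y_H\,H^+\,W_L^-\!\cdot\! W_L^3 .
$$

For a dimension-$d$ operator, Eq. (4.8) is a covariant polynomial of degree $d-5$ in the vacuum field. Contract its index $I$ with $H_2$ and set the vacuum field to $H_1$. For $d\le9$, the result has at most four Higgs fields and is linear in $H_2$.

The isospin-zero part of $W_LW_L$ contributes to neither $y_H$ nor $y_{33}-y_{+-}$. For the isospin-two part, all four doublets must be symmetrized, which leaves one invariant. Up to an isospin-zero term it is

$$
(H_1^\dagger\mathcal WH_1)\cdot(H_1^\dagger\mathcal WH_2)=v^3\big(\varphi\,W_L^3\!\cdot\! W_L^3-\sqrt2\,H^+W_L^-\!\cdot\! W_L^3\big)+\dots,
$$

where $\mathcal W=W_L^a\tau^a$. All operators with $d\le9$ therefore obey

$$
\boxed{\,y_H=-\sqrt2\,(y_{33}-y_{+-})\,}\tag{4.9}
$$

The same argument applies to $\varphi^*$ and $H^-$. Both sides vanish at dimension six and first become nonzero at dimension eight.

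The dimension-ten operator $(H_1^\dagger H_2)(H_1^\dagger\mathcal WH_1)^2$ contributes to $y_{33}$ but not to $y_H$ or $y_{+-}$. It violates Eq. (4.9), which completes the proof.

### 4.4 Comparison with the Dimension-Six Rules

The operators $\mathcal O_{\Phi\partial^2}$ and $\mathcal O_{\Phi D}$ of Ref. [5] correspond to constant $C_K$ and $C_J$. For example, $C\equiv C_{\Phi D}^{(11)(11)}$ gives $C_J^{11}=-c_\beta^4C$ and $C_J^{12}=s_\beta c_\beta^3C$. Eq. (4.6) then reproduces the terms explicitly proportional to $C$ in Eqs. (C.426), (C.427) and (C.429) of that paper. Our Eq. (4.3) reproduces the $CP$-even gluon vertex in its Eq. (C.570).

We differ from the arXiv text of Ref. [5] in three respects.

1. **Charged mixing angle.** For $\eta=0$, this angle equals $\beta$ at every order, provided $v_{1,2}$ minimize the full potential. The shifts $\delta_{s_{\hat\beta^\pm}}$ and $\delta_{c_{\hat\beta^\pm}}$ therefore vanish, as does the non-derivative $\gamma W^\pm H^\mp$ term in Eq. (C.435) there.

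2. **Neutral rotation.** The two-angle rotation in Eq. (3.28) there has third column $(\sin\hat\xi,0,\cos\hat\xi)^T$. The second row of the eigenvalue equation requires $m_{AH}^2\sin\hat\xi=0$. If $\sin\hat\xi=0$, the first row requires $m_{Ah}^2=0$. That rotation thus fails when both mixings are nonzero. Our Eq. (3.6) covers this case.

3. **Kinetic terms.** Our Eq. (3.8) gives a relative shift $-4v^2c_\beta^4C$ in $m_Z^2$, four times that printed in Eq. (3.47) there. Also, $C_{\Phi\partial^2}^{(11)(11)}$ cannot enter the pseudoscalar kinetic entry $A_1'$, since $\Phi_1^\dagger\Phi_1$ has no term linear in the pseudoscalar fields.

## 5 Conclusion

We have constructed a non-redundant basis, at every mass dimension, for all 2HDM EFT operators that contribute to two- and three-point vertices. From it we obtained the exact tree-level spectrum and the Feynman rules in $R_\xi$ gauges, for the general theory and its usual types and limits. The entire tower can be resummed into operators of dimension at most ten for these vertices, and the sum rule (4.9) shows that dimension ten is needed.

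Our rules also give the contributions of these classes to vertices with any number of legs. Above dimension six, such vertices receive further contributions from $\mathcal L_{\ge4}$. Apart from $\psi^4\phi^n$, we have not classified those operators.

## A Reduction to Eight Classes

A term proportional to an equation of motion of the renormalizable theory can be removed at order $\Lambda^{-k}$ by a local field shift. The shift changes only higher orders [17].

Replacing an equation of motion by its free massless part produces additional operators, as does commuting covariant derivatives. Each has either lower dimension, or the same dimension and more fields. The number of fields is bounded by the dimension, so these terms can be treated inductively. We may therefore work with commuting derivatives and free massless fields.

A field with $\ell$ derivatives is then a totally symmetric spinor [18]. Represent the $i$-th active factor by $(\lambda_i\tilde\lambda_i)^\ell$ for a scalar. For $\psi$, $\psi^\dagger$, $F_L$ or $F_R$, multiply this by $\lambda_i$, $\tilde\lambda_i$, $\lambda_i^2$ or $\tilde\lambda_i^2$, respectively. Lorentz invariants are polynomials in the brackets $\langle ik\rangle$ and $[ik]$. Gauge and flavor indices are contracted with a function $f(\phi)$ and play no role below.

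Call a derivative *spare* if its factor remains active when the derivative is removed. Let $U^\mu$ be built from $r$ active factors with total momentum $P$. The total derivative $\partial_\mu(fU^\mu)$ shows that $fP\cdot U$ is equivalent to operators with $r+1$ active factors.

**Three active factors.** For distinct $i,k,l$, we have $\langle ik\rangle[kl]=\langle i|P|l]$. A monomial containing this product therefore reduces to $\mathcal L_{\ge4}$ whenever $k$ has a spare derivative.

Suppose that $k$ has a spare derivative but no such product occurs. Then all $\lambda_k$ and $\tilde\lambda_k$ are contracted with a single factor $i$. The third factor $l$ has at least one spinor, which must also be contracted with $i$. Hence the monomial contains $\langle li\rangle[ik]$ or $\langle ki\rangle[il]$.

The factor $i$ then has spinors of both kinds and at least three in total, so it has a spare derivative. The first argument now applies with $i$ in place of $k$.

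**Two active factors.** The monomial is $\langle12\rangle^m[12]^n$. If factor 2, say, has a spare derivative, the monomial contains $\langle12\rangle[21]=\langle1|P|1]$. It reduces to the case of three active factors.

**Remaining operators.** A single active factor has no Lorentz invariant. Without spare derivatives, the only invariants of two or three active factors are

$$
D\phi D\phi,\quad\psi\psi,\quad F_LF_L,\quad F_LD\phi D\phi,\quad F_L^3,\quad\psi^\dagger\psi D\phi,\quad\psi\psi F_L,
$$

and their conjugates. Together with the potential and the fermion kinetic term, these give Eq. (2.1). This proves Result 1.

## B Construction and Counting of the Bases

As usual, independence means independence modulo total derivatives and free equations of motion, at fixed field content and number of derivatives [18]. An operator in any of the eight classes has at most three active factors. There are thus no such relations between different classes, or with $\mathcal L_{\ge4}$. For polynomial identities, fields and their conjugates can be treated as independent complex variables.

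### B.1 Classes without Derivatives

The first fundamental theorem for $SL(2)$ states that covariants of doublets are generated by the doublets and their pairwise $\epsilon$ contractions [14]. Top components are therefore polynomials in $x,y,K,\Delta,\Delta^*$.

Using $K_{ab}=\Phi_a^-x_b+y_a\Phi_b^0$, one finds

$$
\Delta\Delta^*=\det K,\qquad\Delta y_a=x_1K_{a2}-x_2K_{a1},\qquad\Delta^*x_b=y_2K_{1b}-y_1K_{2b},
$$

$$
\sigma\equiv x_1y_1K_{22}+x_2y_2K_{11}-x_1y_2K_{12}-x_2y_1K_{21}=0 .\tag{B.1}
$$

The last equation is the top component of Eq. (2.2). The first three reduce every monomial to one of the three forms in Eq. (2.3), and the last eliminates $x_1y_1K_{22}$. Hence $\mathcal B(j,Y)$ spans.

For independence, fix nonzero $x$ and $y$. The linear map $(\Phi^-,\Phi^0)\mapsto K$ has a one-dimensional kernel, so its image is the entire hyperplane $\sigma=0$. Since $\sigma$ is irreducible, every polynomial relation among $x,y,K$ is a multiple of $\sigma$.

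In a nonzero multiple of $\sigma$, the terms of highest degree in $K_{22}$ are divisible by $x_1y_1K_{22}$. Such terms are excluded from Eq. (2.3). This proves independence for $|Y|\le j$.

For $|Y|>j$, divide out the common power of $\Delta$ or $\Delta^*$. A remaining relation would involve only one of $x$ and $y$, so it cannot be a multiple of $\sigma$. There are no derivative relations in these classes, and Result 2(a) follows.

### B.2 Currents and $X\phi^nD^2$

For free fields, $\psi^\dagger\bar\sigma^\mu\psi$ and $F_L^{\mu\nu}$ are conserved. In these classes, a derivative acting on a fermion or field strength cannot form a Lorentz singlet except through an equation of motion.

Current operators are therefore covariant one-forms on scalar field space, and $X\phi^nD^2$ operators are covariant two-forms. The total derivatives are

$$
\partial_\mu(f\,\psi^\dagger\bar\sigma^\mu\psi),\qquad\partial_\mu(f_I\,\partial_\nu\phi^IF_L^{\mu\nu}).
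$$

They correspond precisely to the exact forms.

First take one doublet $\chi$ and put $e=\chi^T\epsilon\,d\chi$. There are $2n$ one-forms with coefficients of degree $n-1$. They split into $n+1$ forms $du$ and $n-1$ forms $ue$. This sum is direct: contraction with the Euler vector field annihilates $ue$ and sends $du$ to $nu$.

For $u$ homogeneous of degree $n$, one also has $d(ue)=(n+2)\,u\,d\chi^1\wedge d\chi^2$. Thus all polynomial forms decompose equivariantly into constants, pairs $(u,du)$ with $\deg u>0$, and pairs $(ue,d(ue))$.

Now take the tensor product over the four doublets. Every element of Eq. (2.3) has a definite degree in each doublet. A basis of covariant forms is consequently

$$
\Big(\prod_{s\in\mathcal D}d_s\Big)\Big(u\prod_{r\in\mathcal E}e_r\Big),\qquad\mathcal D\subseteq\mathcal S,\tag{B.2}
$$

where $\mathcal E\subseteq\{1,2,3,4\}$ and $\mathcal S$ is the set of doublets occurring in $u\prod e_r$.

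At fixed $u$ and $\mathcal E$, the forms (B.2) span an exterior algebra on the $d_s$ with $s\in\mathcal S$. The exterior derivative acts as multiplication by $\sum_{s\in\mathcal S}d_s$. If $\mathcal S$ is nonempty, this sum can replace the generator $d_{\min\mathcal S}$. The monomials that omit that generator therefore span a complement of the exact forms.

Selecting form degrees one and two gives Eq. (2.4) and proves Result 2(b).

### B.3 Two-Derivative Scalar Operators

We use the first and second fundamental theorems for $GL(2)$ [14]. Invariants of vectors and covectors are generated by their contractions, and their relations are generated by the $3\times3$ minors of the contraction matrix.

Invariants quadratic in $D\Phi$ are thus generated, over polynomials in $K$, by

$$
E_{ab}=D\Phi_a^\dagger\cdot D\Phi_b,\qquad\partial K\cdot\partial K,\qquad\partial K\cdot J,\qquad J\cdot J .
$$

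Only four minors are quadratic in $D\Phi$. They give

$$
\det K\;E_{ab}=\tfrac14\big[(\partial_\mu K+iJ_\mu)\,{\rm adj}K\,(\partial^\mu K-iJ^\mu)\big]_{ab}.\tag{B.3}
$$

Invariant vectors with one derivative are combinations of $\partial K_\alpha$ and $J_\alpha$. For free fields, $\Box K_\alpha=2E_\alpha$ and $\partial\cdot J_\alpha=0$. All total derivatives are therefore sums of

$$
\partial f^\alpha\cdot\partial K_\alpha+2f^\alpha E_\alpha,\qquad\partial\tilde f^{\beta}\cdot J_\beta .\tag{B.4}
$$

We reduce a general operator in three steps.

1. The $JJ$ part of Eq. (B.3) is proportional to $K_{22}J_{a1}\cdot J_{1b}$ plus terms without $K_{22}$. The four products $J_{a1}\cdot J_{1b}$ are distinct. Subtracting multiples of Eq. (B.3) thus removes $K_{22}$ from their coefficients. In real components, this is the restriction on $C_J$.

2. The first expression in Eq. (B.4) removes all $E_\alpha$ terms beyond the canonical kinetic term. It does not change the $JJ$ or mixed terms.

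3. The second expression reduces each one-form $C_M^{\alpha\beta}dK_\alpha$ modulo exact forms. For a monomial $u(K)$, the forms $u\,dK_\alpha/K_\alpha$, with $K_\alpha$ dividing $u$, obey the single relation $du\simeq0$. Dropping the smallest $\alpha$ gives the restriction on $C_M$.

For uniqueness, suppose that an operator in this normal form is a combination of Eqs. (B.3) and (B.4). The highest power of $K_{22}$ in its $JJ$ part shows that the multipliers of Eq. (B.3) vanish. Its $E$ part then gives $f^\alpha=0$. Step 3 gives $d\tilde f^\beta=0$. The operator therefore vanishes, proving Result 2(c).

### B.4 Counting

Let $t$ count Higgs fields and put $z=t^2$. Counting the monomials in Eq. (2.3) gives

$$
\mathcal H_{j,Y}=\frac{1}{(1-z)^4}\times\begin{cases}t^{2j}\big[(j+Y+1)(j-Y+1)-(j^2-Y^2)z\big],&|Y|\le j,\\(2j+1)\,t^{2|Y|},&|Y|>j.\end{cases}\tag{B.5}
$$

Decomposing $d\chi$ and $d\chi\wedge d\chi$ into multiplets gives the series for one- and two-forms:

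$$
\Omega^1_{j,Y}=2t\sum_{j'\in j\otimes\frac12}\sum_\pm\mathcal H_{j',Y\pm\frac12},
$$

$$
\Omega^2_{j,Y}=z\Big[\sum_\pm\Big(3\mathcal H_{j,Y\pm1}+\sum_{j'\in j\otimes1}\mathcal H_{j',Y\pm1}\Big)+4\mathcal H_{j,Y}+4\sum_{j'\in j\otimes1}\mathcal H_{j',Y}\Big].
$$

By Appendix B.2, the complex of forms is exact apart from constants. The quotients by exact forms are therefore counted by $\Omega^1-\mathcal H$ and $\Omega^2-\Omega^1+\mathcal H$, up to a constant term. Their numerators over $(1-z)^4$ are:

| $(j,Y)$ | Currents | $X\phi^nD^2$ |
|---|---|---|
| $(0,0)$ | $8z-1$ | $1-4z+28z^2-4z^3$ |
| $(1,0)$ | $4z+25z^2-8z^3$ | $33z^2+52z^3-22z^4$ |
| $(0,1)$ | $3z+4z^2$ | not needed |

In Eq. (2.5), the functions $C_K$, $C_J$ and $C_M$ contribute numerators $10z^2$, $10z^2-4z^3$ and $4z(4z-1)$, up to a dimension-four term.

Table 1 follows by summing over the multiplets in its second column, doubling complex coefficients, and including the dimensions of the remaining fields and derivatives.
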